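# The Standard Model Prediction for ε′/ε with Chirally Corrected Lattice Matrix Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice matrix elements that dominate $\varepsilon'/\varepsilon$ were computed at slightly unphysical kinematics, in a box with $M_\pi L=3.3$. These two effects have so far been covered by assigned errors of 5% and 7%. We calculate them in Chiral Perturbation Theory. At one loop, the finite-volume correction is the same for all octet operators and is bounded by 0.5%. The kinematical correction is a factor $1.096\pm0.030$, about twice the assigned error. The lattice-based prediction becomes $\mathrm{Re}(\varepsilon'/\varepsilon)=(19.7\pm6.2)\cdot10^{-4}$, and its relative error falls from 35% to 31%. A correlated average with the analytical determination gives $\mathrm{Re}(\varepsilon'/\varepsilon)=(16.9\pm4.6)\cdot10^{-4}$, in agreement with experiment.

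## 1 Introduction

Direct CP violation in $K\to\pi\pi$ has been measured with 14% precision [1]:

$$\mathrm{Re}(\varepsilon'/\varepsilon)=(16.6\pm2.3)\cdot10^{-4}.\tag{1}$$

Theory is much less precise. Pallante, Pich and Scimemi [2] combined a large-$N_C$ matching with the loops of Chiral Perturbation Theory (χPT) and found $(17\pm9)\cdot10^{-4}$. The latest version of that calculation, including isospin breaking, gives [3]

$$\mathrm{Re}(\varepsilon'/\varepsilon)=(14\pm5)\cdot10^{-4}.\tag{2}$$

The RBC and UKQCD collaborations obtained $(21.7\pm8.4)\cdot10^{-4}$ on the lattice [4]. Aebischer, Bobeth and Buras added isospin breaking and higher-order short-distance effects to the same matrix elements, finding [5]

$$\mathrm{Re}(\varepsilon'/\varepsilon)=(17.4\pm6.1)\cdot10^{-4},\tag{3}$$

or $(13.9\pm5.2)\cdot10^{-4}$ with the nonet estimate of isospin breaking [6]. All these errors are 35% or more. A preliminary continuum extrapolation [7] is less precise, and ref. [8] summarizes the status in 2026.

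After discretization, the largest systematic errors on the isoscalar matrix elements of ref. [4] come from the finite volume and the unphysical kinematics. Both are long-distance effects. The unknown weak coupling cancels in the relevant ratios, so χPT determines them without a large-$N_C$ matching.

Using χPT for this purpose is an old idea. Golterman and Leung applied it to $K^+\to\pi^+\pi^0$ [9], and one-loop amplitudes at unphysical kinematics or in periodic boxes were studied in refs. [10, 11]. The tree amplitude with a momentum insertion is known [12], and the finite-volume techniques used below come from refs. [13, 14]. To our knowledge, the bound of section 4 and the correction of section 5 have not been obtained before.

Section 2 collects the lattice input. Section 3 puts the one-loop amplitude in a form that remains valid in a box. The two corrections are derived in sections 4 and 5, applied in section 6 and discussed in section 7. The appendix contains the finite-volume integrals.

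## 2 K → ππ Amplitudes on the Lattice

With the measured $\mathrm{Re}\,A_{0,2}$ and the lattice matrix elements, eq. (27) of ref. [5] reads

$$\mathrm{Re}(\varepsilon'/\varepsilon)=\mathrm{Im}\lambda_t\left[\,19.69\;a\,(1-\hat\Omega_{\rm eff})+1.11-5.75\,\right].\tag{4}$$

The first term is the $I=0$ contribution of the QCD penguins $Q_3,\dots,Q_6$. The other two are the electroweak penguin contributions with $I=0$ and $I=2$. To allow a direct comparison, we keep the inputs of ref. [5]:

$$\mathrm{Im}\lambda_t=(1.45\pm0.08)\cdot10^{-4},\qquad a=1.017,\qquad \hat\Omega_{\rm eff}=0.170\pm0.091 .$$

Here $\lambda_t=V_{td}V_{ts}^*$, while $a$ and $\hat\Omega_{\rm eff}$ describe isospin breaking [3].

The $I=0$ calculation [4] uses 32 sites per spatial direction and an inverse spacing of 1.3784 GeV. Its meson masses and two-pion energy are

$$M_K=490.5\ \text{MeV},\qquad M_\pi=142.3\ \text{MeV},\qquad E=479.5\ \text{MeV},\tag{5}$$

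so that $M_\pi L=3.30$. G-parity boundary conditions [15] make all pions antiperiodic in the three spatial directions. Power-like volume effects are removed with the Lellouch–Lüscher factor [16]. The operators are subtracted by imposing

$$\langle0|\,Q_i-\alpha_i\,\bar s\gamma_5d\,|K\rangle=0 .\tag{6}$$

The quoted systematic error of 15.7% is the quadratic sum of six contributions: lattice spacing (12%), residual finite volume (7%), kinematics (5%), renormalization (4%), an operator omitted in the renormalization (3%) and the Lellouch–Lüscher factor (1.5%). No correction for the volume or the kinematics is applied to the central values.

For the QCD penguins we write

$$\langle Q_i\rangle_0^{\rm phys}=\frac{\kappa}{1+\delta_V}\;\langle Q_i\rangle_0^{\rm lat},\tag{7}$$

where $\delta_V$ is the residual volume effect and $\kappa$ is the kinematical factor.

## 3 Chiral Description of the Octet Amplitude

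### 3.1 Tree level

The QCD penguins transform as $(8_L,1_R)$. At $O(p^2)$ each is represented by two operators [17]: the weak mass term and $\langle\lambda L_\mu L^\mu\rangle$. Here $L_\mu=-iU^\dagger\partial_\mu U$ and $\lambda_{ij}=\delta_{i3}\delta_{j2}$.

The parity-odd part of the mass term also represents $\bar s\gamma_5d$, and only this term contributes to $K\to$ vacuum. Condition (6) therefore removes it, even when $E\neq M_K$.

For $U=e^{i\phi}$, the cubic part of $L_\mu L^\mu$ is $-\frac i2[\phi,\partial_\mu\phi\,\partial^\mu\phi]$. Without assuming momentum conservation, the vertex for $K(p)\to\pi^a(p_1)\pi^b(p_2)$ is proportional to

$$\tau^a\tau^b\;p_2\cdot(p+p_1)+\tau^b\tau^a\;p_1\cdot(p+p_2).\tag{8}$$

When the kaon and the pion pair are both at rest, the $I=0$ amplitude is thus a mass-independent constant times

$$T=\tfrac12\left(E^2+EM_K\right)-M_\pi^2 .\tag{9}$$

At $E=M_K$ this reduces to $\Delta\equiv M_K^2-M_\pi^2$.

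### 3.2 One loop

Now take $p=p_1+p_2$. Define $x=M_\pi^2/M_K^2$ and the subtracted integrals

$$I[N]=\frac{i}{f_\pi^2}\int\!\frac{d^dk}{(2\pi)^d}\,\frac{N}{(M_\pi^2-k^2)\,[M_K^2-(p_2-k)^2]},$$

$$\nu_P=-\frac{i}{2f_\pi^2}\int\!\frac{d^dk}{(2\pi)^d}\,\frac1{M_P^2-k^2}=\frac{M_P^2}{32\pi^2f_\pi^2}\ln\frac{M_P^2}{\nu^2},$$

where $\nu$ is the chiral scale and $f_\pi=92.2$ MeV. Elastic $\pi\pi$ rescattering contributes

$$g_0(s)=\frac{2s-M_\pi^2}{32\pi^2f_\pi^2}\left\{1+\ln\frac{\nu^2}{M_\pi^2}-\sigma\left[\ln\frac{1+\sigma}{1-\sigma}-i\pi\right]\right\},\qquad\sigma=\sqrt{1-\frac{4M_\pi^2}{s}} .\tag{10}$$

The infinite-volume octet amplitude is known [18]. In the form given in appendix C of ref. [2], it is proportional to $f_\pi\Delta\,(1+\Delta_L+\Delta_C)$. The term $\Delta_C$ is local, and

$$\Delta_L=g_0(M_K^2)+\frac{M_K^2(M_K^2-4M_\pi^2)}{4M_\pi^2}\,I[1]+\frac{2+15x-21x^2}{4x(1-x)}\,\nu_\pi+\dots\tag{11}$$

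Here and below, dots denote terms without a pion propagator.

Equation (11) cannot be used directly in a box. Its $1/M_\pi^2$ terms come from a tensor reduction that assumes Lorentz invariance. To undo that step, we go through the three types of graph containing a pion propagator.

**Loops with one propagator.** These are the tadpoles at the weak vertex, the self-energies, and the $K\to$ vacuum tadpole attached through a kaon line. Their numerators contain only $1$, $k^2$ and terms odd in $k$. They reduce to multiples of $\nu_\pi$ using only the symmetry $k\to-k$.

**The $\pi\pi$ bubble.** The weak vertex and the $I=0$ strong vertex equal their on-shell values plus inverse propagators. The on-shell values do not depend on $k$ and give $g_0$. When one vertex cancels a propagator, the other contains only $1$, $k^2$ and terms linear in $k$, so the result is a loop of the first type.

**The two crossed $K\pi$ bubbles.** The strong vertex is $K(p)\to\pi(p_1)\,\pi(k)\,K(p_2-k)$. Off-shell terms again give loops of the first type. With momentum conserved, (8) equals $\tau^a\tau^b(p^2-p_1^2)+\tau^b\tau^a(p^2-p_2^2)$, which is $2\Delta\,\delta^{ab}$ on shell. The $I=0$ projection then selects the isospin-even $K\pi$ amplitude $(p_1+k)^2/4f_\pi^2$. Up to inverse propagators,

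$$(p_1+k)^2=W\equiv M_\pi^2+\tfrac12M_K^2+k\cdot(p+p_1),$$

and the two graphs add up to $-\frac12I[W]$.

Relative to the tree amplitude written with chiral-limit couplings, the loop correction is therefore

$$g_0(M_K^2)-\tfrac12\,I[W]+c\,\nu_\pi+\dots\tag{12}$$

The coefficient $c$ does not depend on the volume, so it can be read from (11). In infinite volume,

$$I[k^\mu]=\frac{p_2^\mu}{M_\pi^2}\,I[k\cdot p_2],\qquad I[2k\cdot p_2]=2\nu_K-2\nu_\pi-(M_K^2-2M_\pi^2)\,I[1].$$

Since $p_2\cdot(p+p_1)=\Delta$, it follows that

$$-\tfrac12I[W]=\frac{M_K^2(M_K^2-4M_\pi^2)}{4M_\pi^2}\,I[1]+\frac{1-x}{2x}\,(\nu_\pi-\nu_K).\tag{13}$$

This reproduces the coefficient of $I[1]$ in (11). Using $f_\pi=f\,(1-2\nu_\pi+\dots)$ in the prefactor, we obtain

$$c=\frac{2+15x-21x^2}{4x(1-x)}-\frac{1-x}{2x}-2=\frac{11-15x}{4(1-x)} .\tag{14}$$

As a check, let $x\to0$. The three terms of (12) then contain the pion logarithms $-4\nu_\pi$, $\frac12\nu_\pi$ and $\frac{11}4\nu_\pi$. Their sum, $-\frac34\nu_\pi$, agrees with hard-pion χPT [19].

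## 4 Finite-Volume Corrections

The vertices and low-energy constants are unchanged in the box [13]. By Poisson summation, each loop becomes a sum over winding vectors $\mathbf n\in\mathbb Z^3$, with a factor $e^{i\mathbf k\cdot\mathbf nL}$. The G-parity transformation at the boundary can be placed on a pion line, where it gives $(-1)^{n_1+n_2+n_3}$.

Loops without pions change by $O(e^{-M_KL})\approx10^{-5}$ and are dropped. We take the time extent to be infinite and set $E=M_K$ in this small correction.

Let $r=|\mathbf n|L$ and $\rho=M_\pi r$. Apart from its sign, the winding $\mathbf n$ adds to $\nu_\pi$ the amount

$$t_{\mathbf n}=\frac{M_\pi^2}{32\pi^2f_\pi^2}\;\frac{4K_1(\rho)}{\rho}.\tag{15}$$

The $\pi\pi$ bubble splits into Lüscher's zeta function and an exponentially small remainder. The zeta function is already accounted for by the Lellouch–Lüscher factor [10, 16]. Exponential corrections to the $\pi\pi$ phase shift affect that factor only at the next chiral order.

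Inserting the integrals of the appendix in (12) gives

$$\delta_V=\sum_{\mathbf n\neq0}(-1)^{n_1+n_2+n_3}\;t_{\mathbf n}\left[\frac{11-15x}{4(1-x)}-2(2-x)\,\theta_{\mathbf n}+\eta_{\mathbf n}\right],\tag{16}$$

with $\theta_{\mathbf n}$ and $\eta_{\mathbf n}$ defined in (A.2) and (A.3). No weak coupling appears, so (16) holds for every octet operator in the effective Lagrangian.

For the parameters (5), the appendix shows that

$$0.86\le\theta_{\mathbf n}\le1,\qquad|\eta_{\mathbf n}|\le0.96,\qquad\sum_{\mathbf n\ne0}t_{\mathbf n}<2.15\cdot10^{-3}.$$

With $x=0.0842$ one has $c=2.66$ and $2(2-x)=3.83$. The bracket in (16) therefore lies between $-2.14$ and $0.33$ for every $\mathbf n$, and

$$|\delta_V|<0.5\%\qquad\text{at one loop}.\tag{17}$$

The bound makes no use of the alternating signs. To allow for higher orders we double it, taking $\delta_V=0\pm0.01$.

## 5 Extrapolation to the Physical Kinematics

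We define the physical isospin-symmetric point by the neutral meson masses. Table 1 compares it with the lattice point.

**Table 1.** Ingredients of $\kappa$, at $\nu=775$ MeV.

| | Lattice | Physical |
|---|---|---|
| $M_K$ (MeV) | 490.5 | 497.6 |
| $E$ (MeV) | 479.5 | 497.6 |
| $M_\pi$ (MeV) | 142.3 | 135.0 |
| $T$ (GeV²) | 0.2123 | 0.2294 |
| $\mathrm{Re}\,g_0(E^2)$ | 0.4257 | 0.4342 |
| $\nu_\pi$ | −0.02557 | −0.02373 |

The 5% error of ref. [4] accounts for $E\ne M_K$. However, all three kinematical variables differ from their physical values, and each difference lowers $T$. At tree level,

$$\kappa_{\rm tree}=T^{\rm phys}/T^{\rm lat}=1.0804 .\tag{18}$$

At one loop, the vertex (8) with two on-shell pions is independent of the loop momentum even for $E\neq M_K$. The $\pi\pi$ bubble therefore multiplies $T$ by $g_0(E^2)$, whose imaginary part supplies the strong phase.

By section 3.2, the other graphs carry the pion logarithm $(\frac12+\frac{11}4)\nu_\pi$, up to terms suppressed by $x$ or by $(M_K-E)/M_K$. These graphs are smooth in $E$, because their cuts begin at $s=4M_K^2$ and $t=(M_K+M_\pi)^2$, far from both points. The kaon pole in the momentum carried by the operator is removed by (6). Hence

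$$\kappa=\kappa_{\rm tree}\left\{1+\Big[\mathrm{Re}\,g_0(E^2)+\tfrac{13}4\nu_\pi\Big]^{\rm phys}_{\rm lat}+R\right\}=1.0804\,\left(1+0.0085+0.0060+R\right).\tag{19}$$

The remainder $R$ is the change of the smooth terms, including the unknown counterterms, between the two points. The variables $E^2$, $M_K^2$ and $M_\pi^2$ move by 0.018, 0.007 and 0.002 GeV² in magnitude. Adding these linearly and dividing by $\Lambda_\chi^2=1$ GeV² gives the power-counting estimate $|R|\lesssim0.027$. We obtain

$$\kappa=1.096\pm0.030 .\tag{20}$$

Three checks support this error:

1. Varying $\nu$ between 0.6 and 1 GeV changes $\kappa$ by less than 0.01.
2. Using $|1+g_0|$ instead of $1+\mathrm{Re}\,g_0$, a two-loop ambiguity, changes it by about 0.01.
3. A numerical test in ref. [4] found a 3% response of $\langle Q_2\rangle_0$ to a 2.2% change of $M_K$, whereas (9) gives 1.2%. Using the larger slope to reach $M_K=E$, and χPT along the on-shell line, lowers $\kappa$ by about 0.02.

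The same factor applies to the octet-dominated CP-even amplitude. It moves the lattice value [5] from $\mathrm{Re}\,A_0=(24.6\pm2.7_{\rm stat})\cdot10^{-8}$ GeV to $(27.0\pm2.9_{\rm stat})\cdot10^{-8}$ GeV. The measured value, which was not used to fix $\kappa$, is $27.04\cdot10^{-8}$ GeV. Given the errors, such close agreement is partly accidental.

## 6 Numerical Analysis

We perform two analyses. The first takes all isospin-symmetric matrix elements from the lattice. The second also uses the analytical result (2).

### 6.1 Lattice matrix elements

Multiplying the first term of (4) by $\kappa$ replaces 19.69 by 21.58. We leave the small $I=0$ electroweak term unchanged, since a 10% shift in it would amount to only $0.2\cdot10^{-4}$.

The systematic error on the QCD penguin matrix elements becomes

$$\sqrt{12^2+4^2+3^2+1.5^2+2.7^2+1^2}\;\%=13.4\% .$$

Table 2 propagates the errors as in eq. (28) of ref. [5]. There a 15.7% systematic error corresponds to $4.9\cdot10^{-4}$. We divide this among its sources in proportion to their sizes, and rescale by $\kappa$ for the new result.

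**Table 2.** Errors on $\mathrm{Re}(\varepsilon'/\varepsilon)$, in units of $10^{-4}$.

| Source | Ref. [5] | This work |
|---|---|---|
| Statistics | 2.3 | 2.52 |
| Spacing, renormalization, omitted operator | 4.06 | 4.45 |
| Lellouch–Lüscher factor | 0.47 | 0.51 |
| Kinematics | 1.56 | 0.94 |
| Finite volume | 2.18 | 0.34 |
| $\hat\Omega_{\rm eff}$ | 2.6 | 2.90 |
| $\mathrm{Im}\lambda_t$ | 1.0 | 1.09 |
| Short distances | 0.85 | 0.94 |
| Total | 6.1 | 6.15 |
| Relative error | 35% | 31% |

The result is

$$\mathrm{Re}(\varepsilon'/\varepsilon)=(19.7\pm6.2)\cdot10^{-4}.\tag{21}$$

With the nonet value $\hat\Omega_{\rm eff}=0.29\pm0.07$ [6], the same steps give $(15.9\pm5.2)\cdot10^{-4}$, and the relative error falls from 37% to 33%.

### 6.2 Combination with the analytical result

Equation (2) does not use the lattice $K\to\pi\pi$ matrix elements. With our CKM input its central value becomes 15.0, in units of $10^{-4}$ [5]. We scale its error accordingly to $\sigma_2=5.4$, while $\sigma_1=6.15$ is the error of (21).

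We treat three sources as fully correlated between the two determinations:

1. *Isospin breaking* contributes 2.9 to each. For (2), this follows after the same rescaling from the approximate $Q_6$ term $22\,B_6^{(1/2)}(1-\Omega_{\rm eff})$, with bag parameter $B_6^{(1/2)}\approx1.35$ and $\delta\Omega_{\rm eff}=0.09$ [3].
2. *The CKM factor* contributes 1.09 and 0.83.
3. *The Wilson coefficients* contribute a common 0.94.

The covariance is then $C=10.2$, a correlation of 0.31. The two values differ by $4.7\pm6.8$ and are compatible. The optimal weight of (21) and the variance of the average are

$$w=\frac{\sigma_2^2-C}{\sigma_1^2+\sigma_2^2-2C}=0.41,\qquad\sigma_{\rm av}^2=\frac{\sigma_1^2\sigma_2^2-C^2}{\sigma_1^2+\sigma_2^2-2C}=21.4 .$$

Therefore

$$\mathrm{Re}(\varepsilon'/\varepsilon)=(16.9\pm4.6)\cdot10^{-4}.\tag{22}$$

Raising the correlation to 0.5 would increase the error to $5.0\cdot10^{-4}$.

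The two approaches differ appreciably in $\langle Q_8\rangle_2$, but this has little effect on (22). To see it, average only $B_6^{(1/2)}(1\text{ GeV})$, with the same weights. The values $1.49\,\kappa$ [5] and 1.35 then give 1.46. Taking all other matrix elements from the lattice, eq. (20) and table 1 of ref. [5] yield a central value of $16.4\cdot10^{-4}$.

## 7 Discussion

Two lattice uncertainties have been replaced by calculations. The residual volume effect is at least fourteen times smaller, at one loop, than the error assigned to it. The kinematical mismatch is a bias of definite sign, and removing it raises the lattice-based $\varepsilon'/\varepsilon$ by $2.3\cdot10^{-4}$, as much as the experimental error.

The results have different standing. Equations (16) and (17) are exact at one loop, up to terms of order $e^{-M_KL}$, and (18) is exact at tree level. The errors assigned to higher chiral orders are estimates.

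The remaining errors are inherited from refs. [3–6], and three caveats come with them:

- The short-distance error follows ref. [5], whereas ref. [4] assigns a larger one, 12%.
- Ref. [5] expects NNLO corrections to the QCD penguins to lower $\varepsilon'/\varepsilon$ by 5–10%. They are not included here or in the predictions used for comparison.
- Equation (22) relies on the estimates of $1/N_C$ and isospin-breaking effects in ref. [3].

The gain in precision is modest. The new corrections reduce the relative error of the lattice-based prediction but not its absolute error, because the central value rises. The smaller absolute error of (22) comes from the averaging. Applied to the uncorrected value (3), that procedure would give $(16.0\pm4.6)\cdot10^{-4}$.

Our final value,

$$\mathrm{Re}(\varepsilon'/\varepsilon)=(1.69\pm0.46)\cdot10^{-3},$$

has an error of 27%, compared with 53% in ref. [2] and at least 35% in refs. [3–6]. It leaves $(-0.3\pm5.2)\cdot10^{-4}$ for contributions beyond the Standard Model. Further progress depends mainly on finer lattices and on isospin breaking, since by (17) the present volume is already large enough.

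## Appendix A: One-Loop Functions in a Box

Bessel functions without an argument are evaluated at $\rho=M_\pi r$. The ratios $K_2/K_1$ and $K_3/K_1$ decrease with $\rho$, so the bounds below are weakest at $|\mathbf n|=1$. There $\rho=3.30$ and

$$K_1=0.02812,\qquad K_2/K_1=1.481,\qquad K_3/K_1=2.796 .$$

**Tadpole.** Let $\omega=\sqrt{M_\pi^2+\mathbf k^2}$, and let $h$ be real-analytic and bounded for $\mathrm{Re}\,\omega\ge0$. Wrapping the radial contour around the cut of $\omega$ gives

$$\int\!\frac{d^3k}{(2\pi)^3}\,\frac{e^{i\mathbf k\cdot\mathbf r}\,h(\omega)}{2\omega}=\frac1{4\pi^2r}\int_0^\infty\!dy\;e^{-r\sqrt{M_\pi^2+y^2}}\;\mathrm{Re}\,h(iy).\tag{A.1}$$

For $h=1$ the $y$ integral is $M_\pi K_1$. Dividing by $2f_\pi^2$ gives (15).

The shells $\mathbf n^2=1,\dots,6$ have multiplicities 6, 12, 8, 6, 24 and 24. They contribute 0.2045, 0.0604, 0.0103, 0.0026, 0.0039 and 0.0017 to $\sum4K_1/\rho$, and the remaining shells add less than 0.001. Since $M_\pi^2/32\pi^2f_\pi^2=0.00754$, we get $\sum t_{\mathbf n}<2.15\cdot10^{-3}$.

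**The $\pi\pi$ bubble.** After the energy integration,

$$g_0(E^2)=\frac{2E^2-M_\pi^2}{2f_\pi^2}\int\!\frac{d^3k}{(2\pi)^3}\,\frac1{\omega(4\omega^2-E^2)} .$$

The integrand decomposes as

$$\frac1{\omega(4\omega^2-E^2)}=\frac{1}{2E\,(\mathbf k^2+M_\pi^2-E^2/4)}-\frac1{\omega E\,(2\omega+E)} .$$

The sum minus the integral of the first term is proportional to Lüscher's zeta function for antiperiodic momenta. For the second term we use (A.1) with $h=2/[E(2\omega+E)]$, so that $\mathrm{Re}\,h(iy)=2/(E^2+4y^2)$. At $E=M_K$, each winding adds $-2(2-x)\,\theta_{\mathbf n}t_{\mathbf n}$ to $g_0$, where

$$\theta_{\mathbf n}=\frac1{M_\pi K_1}\int_0^\infty\!dy\;\frac{e^{-r\sqrt{M_\pi^2+y^2}}}{1+4y^2/M_K^2}.\tag{A.2}$$

This is an average of $(1+4y^2/M_K^2)^{-1}$, so $\theta_{\mathbf n}\le1$. The same measure gives $\langle y^2\rangle=M_\pi^2K_2/(\rho K_1)$. Jensen's inequality then implies

$$\theta_{\mathbf n}\ge\left[1+\frac{4xK_2}{\rho K_1}\right]^{-1}>0.86 .$$

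**The $K\pi$ bubbles.** Introduce a Feynman parameter $z$ and shift $k=\ell+zp_2$. The denominator becomes $(M_z^2-\ell^2)^2$, with

$$M_z^2=M_\pi^2+zD+z^2M_\pi^2,\qquad D=M_K^2-2M_\pi^2 .$$

In the kaon rest frame, $W=M_\pi^2+\frac12M_K^2+z\Delta+\boldsymbol\ell\cdot\mathbf p_2$, up to a term odd in $\ell^0$. The Euclidean Fourier transform of $(\ell^2+M_z^2)^{-2}$ is $K_0(M_zr)/8\pi^2$. After pairing $\mathbf n$ with $-\mathbf n$, each winding adds $\eta_{\mathbf n}t_{\mathbf n}$ to $-\frac12I[W]$, where

$$\eta_{\mathbf n}=\frac{r}{2M_\pi K_1}\int_0^1\!dz\,\Big\{\big(M_\pi^2+\tfrac12M_K^2+z\Delta\big)\cos(z\,\mathbf p_2\!\cdot\!\mathbf r)\,K_0(M_zr)-(\mathbf p_2\!\cdot\!\hat{\mathbf r})\sin(z\,\mathbf p_2\!\cdot\!\mathbf r)\,M_zK_1(M_zr)\Big\}.\tag{A.3}$$

This is even in $\mathbf p_2$, so the two crossed graphs contribute equally.

To bound it, use $|\cos u|\le1$ and $|\sin u|\le|u|$. Change variable to $m=M_z$, noting that $z\le(m^2-M_\pi^2)/D$ and $dz\le2m\,dm/D$. Extend the integral to $m=\infty$ and apply

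$$\int_{M_\pi}^\infty\!dm\;m\,K_0(mr)=\frac{M_\pi K_1}{r},\qquad\int_{M_\pi}^\infty\!dm\,(m^2-M_\pi^2)\,m^{j+1}K_j(mr)=\frac{2M_\pi^{j+2}K_{j+2}}{r^2}.$$

The result is

$$|\eta_{\mathbf n}|\le\frac{M_\pi^2+M_K^2/2}{D}+\frac{2\Delta M_\pi^2}{D^2}\,\frac{K_2}{\rho K_1}+\frac{2\,\mathbf p_2^2M_\pi^2}{D^2}\,\frac{K_3}{K_1}.\tag{A.4}$$

Both the free momentum in the box and the on-shell decay momentum satisfy $\mathbf p_2^2\le3\pi^2/L^2=0.055$ GeV². With $D=0.2001$ GeV², the three terms are at most 0.703, 0.101 and 0.156. Hence $|\eta_{\mathbf n}|\le0.96$.
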